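# Tunneling amplitudes and spin-selective Josephson effects of a spin-orbit coupled Bose-Einstein condensate in a double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the inter-well tunneling of a spin-orbit coupled Bose-Einstein condensate from its continuum Hamiltonian. An explicit many-body bound shows that spin-orbit coupling cannot lower the tunneling exponent, contrary to an earlier prediction of strong enhancement. For deep wells and every Raman coupling in the double-minimum regime, we obtain the exponent, phase and prefactor of the tunneling amplitudes. We also prove that the resulting four-mode equations follow from the Gross-Pitaevskii equation. The Raman coupling suppresses tunneling exponentially, while a weak detuning makes it spin selective. A static, spin-independent barrier can therefore separate an unpolarized condensate completely by spin.

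## I. INTRODUCTION

Laser-induced gauge fields allow the motion of a neutral atom to be tied to its internal state [1]. In particular, two Raman beams produce a spin-orbit (SO) coupling in a Bose-Einstein condensate (BEC) [2]. When the Raman coupling $\Omega$ is below four recoil energies $E_r$, the lower band has two minima, which act as dressed spin states. Their effective mass governs the slow motion of the gas [3]. Motion under a barrier is a harder problem, since it involves the band at complex momenta.

Such motion underlies the Josephson effects (JEs) of a BEC in a double well [4]. Zhang, Fu, Wang and Zhu [5] studied these effects with SO coupling. They predicted a strongly enhanced tunneling amplitude $-\gamma E_r$, where $\gamma$ is the overlap of two Gaussian modes, and spin JEs for $\Omega\ll E_r$. Later work treated self-trapping [6] and quantum dynamics [7], again with amplitudes given by overlap integrals. Continuum studies computed the lowest levels numerically [8,9], and spin-selective transport was obtained by periodic driving [10]. The rigorous theory of double wells [11–13] has been extended to multicomponent waves when the leading-order Hamiltonian is scalar [14], which is not the case here. To our knowledge, the amplitudes have not been determined analytically for $\Omega$ comparable to $E_r$.

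In this paper we obtain four results.

1. The current obeys a bound, Eq. (6), whose constants do not involve the SO coupling. It holds in any dimension and with repulsive interactions.
2. For all $0<\Omega<4E_r$, the tunneling amplitudes in deep wells are given by the asymptotically exact formula (22). It replaces the enhancement of Ref. [5] by an exponential suppression.
3. The four-mode dynamics approximates the Gross-Pitaevskii dynamics with the error (28).
4. Spin JEs exist throughout this range of $\Omega$, even for an unpolarized initial state. Their selectivity is given by Eq. (30).

We use Agmon's weights [11], the interaction matrix of Helffer and Sjöstrand [13], and a finite-mode reduction in the spirit of Ref. [15]. Oscillating evanescent waves are known from spin tunneling and SO coupled electrons [16], and spin-dependent tunneling is known in semiconductors [17]. The ingredient that makes the present problem tractable is the exact matrix factorization (15).

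Section II introduces the model and proves the bound. Section III derives the amplitudes, Sec. IV treats the interacting dynamics, and Sec. V the spin JEs. We conclude in Sec. VI.

## II. MODEL

An atom in a spin-independent trap $V$ is described by [2]

$$\hat h=\frac{p^2}{2m}+\frac{\hbar k_L}{m}p\,\sigma_z+\frac\Omega2\sigma_x+\frac\delta2\sigma_z+V(x),\tag{1}$$

where $\delta$ is the detuning and $E_r=\hbar^2k_L^2/2m$. At $\Omega=0$, the transformation $e^{-ik_Lx\sigma_z}$ turns $\hat h$ into $p^2/2m+V-E_r+\delta\sigma_z/2$. The tunnel splitting then depends on neither $k_L$ nor $\delta$. The terms $-\gamma E_r$ and $\pm\gamma\delta/2$ of Ref. [5] are these constant energy shifts multiplied by the overlap. They cancel when the modes are orthogonalized.

To see whether an enhancement can arise in another way, consider $N$ bosons of any spin, in any dimension:

$$\mathcal H=\sum_i\,[T_i+V(\mathbf r_i)]+\sum_{i<j}\mathcal U_{ij},\qquad T=\frac{\mathbf p^2}{2m}+\mathbf A\cdot\mathbf p+B-E_{\min}.\tag{2}$$

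Here $\mathbf A$ and $B$ are constant Hermitian matrices, and $E_{\min}$ is the band bottom, so that $T\ge0$. The trap $V\ge0$ is continuous and confining. The pair potential $\mathcal U_{ij}\ge0$ may depend on spin. It is either bounded or, in one dimension, a contact interaction.

Let $E_N$ be the ground-state energy, with $E_0=0$. Let $\mathcal W$ be the span of the eigenstates with energy at most $E_N+\Delta$. Choose $\mu\ge E_N+\Delta-E_{N-1}$ and $\eta>0$. Let $d(\mathbf r)$ be the distance from the set $\{V\le\mu+\eta\}$ in the metric $2m(V-\mu-\eta)_+\,d\mathbf r^2$. We suppose that $d\ge d_0>0$ on a slab $|x|\le2\ell$ between the wells.

For a real bounded Lipschitz function $F(\mathbf r_1)$, integration by parts gives

$${\rm Re}\langle F^2\Psi,\mathcal H\Psi\rangle=\langle F\Psi,\mathcal HF\Psi\rangle-\frac{\hbar^2}{2m}\big\||\nabla F|\Psi\big\|^2.\tag{3}$$

The term linear in $\mathbf p$ leaves no remainder. Dropping the interactions of atom 1 gives, on states symmetric in the other atoms,

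$$\mathcal H-E_N-\Delta\ \ge\ T_1+V(\mathbf r_1)-\mu.\tag{4}$$

Take $F=e^{\min(d,d_0)/\hbar}$, and let $\Psi$ maximize $\Lambda=\|F\Psi\|^2$ among unit vectors of $\mathcal W$. The projection of $F^2\Psi$ on $\mathcal W$ is then $\Lambda\Psi$, so the left side of Eq. (3) is at most $\Lambda(E_N+\Delta)$. Equation (4) yields

$$\langle F\Psi,[V-\mu-(V-\mu-\eta)_+]F\Psi\rangle\le0 .$$

The bracket equals $\eta$ where $V>\mu+\eta$. Elsewhere it is at least $-\mu$, and $F=1$. Hence $\eta\Lambda\le\mu+\eta$, and every $\Psi\in\mathcal W$ obeys

$$\|1_{|x_1|\le2\ell}\Psi\|^2\le\zeta\|\Psi\|^2,\qquad \zeta=(1+\mu/\eta)\,e^{-2d_0/\hbar}.\tag{5}$$

Now let $\Psi$ be any unit vector of $\mathcal W$, and put $\epsilon_\ell=\hbar^2/2m\ell^2$. Let $g(x_1)$ equal 1 for $|x_1|\le\ell$ and fall linearly to 0 at $|x_1|=2\ell$. The vector $(\mathcal H-E_N-\Delta)\Psi$ lies in $\mathcal W$ and has norm at most $\Delta$. Since $V>\mu$ on the slab, Eqs. (3)–(5) give

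$$\langle g\Psi,T_1g\Psi\rangle\le(\Delta+\epsilon_\ell)\zeta .$$

The population of the right well is $N_R=\sum_if(x_i)$, where $f$ rises linearly from 0 to 1 across $|x|\le\ell$. For all real $\alpha$,

$$0\le e^{-i\alpha f}Te^{i\alpha f}=T+i\alpha[T,f]+\alpha^2\hbar^2f'^2/2m .$$

Its expectation in $g\Psi$ has a nonpositive discriminant. Because $g=1$ wherever $f'\ne0$, this gives $|\langle\Psi,[T_1,f]\Psi\rangle|^2\le\epsilon_\ell(\Delta+\epsilon_\ell)\zeta^2$. Thus, for every normalized state of $\mathcal W$ and at all times,

$$\boxed{\ \Big|\frac{d\langle N_R\rangle}{dt}\Big|\le\frac N\hbar\sqrt{\epsilon_\ell(\epsilon_\ell+\Delta)}\,\Big(1+\frac\mu\eta\Big)e^{-2d_0/\hbar}.\ }\tag{6}$$

At a given chemical potential, measured from the band bottom, the exponent is the ordinary barrier action with the bare mass.

For one atom, $\mu$ can also be chosen independently of the coupling. Multiply the real ground state of $\mathbf p^2/2m+V$, of energy $e_1$, by a plane-wave spinor at the band bottom. This trial state has energy $e_1$, so $\mu=e_1+\Delta$ is admissible. In the semiclassical limit of a symmetric double well, with $\Delta,\eta,\ell$ of order $\hbar$, $2d_0$ tends to the bare action between the wells. No coupling of the form (2) can therefore lower the tunneling exponent.

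## III. TUNNELING AMPLITUDES

We return to Eq. (1). Let $V\ge0$ be smooth, even and confining, with nondegenerate zeros at $\pm b$ and no other zeros. The quartic well of Ref. [5] is an example. We measure length in $b$, momentum in $\hbar k_L$, energy in $E_r$ and time in $\hbar/E_r$. We set

$$h=\frac1{k_Lb},\qquad\lambda=\frac{\Omega}{4E_r}\in(0,1),\qquad p_0=\sqrt{1-\lambda^2},\qquad\delta=2h\nu E_r .$$

Up to a constant, the Hamiltonian is

$$H=T(p)+V+h\nu\sigma_z,\qquad T=D^2+2\lambda\sigma_x+\lambda^2,\qquad D=p+\sigma_z,\tag{7}$$

with $p=-ih\partial_x$. Near the minima $V\simeq\omega^2(x\mp1)^2/4$, so the bare trap quantum is $h\omega$.

We take $h\to0$ at fixed $V$, $\lambda$ and $\nu$. We exclude resonances with excited trap levels by assuming

$$4\nu/\omega\notin\mathbb Z\setminus\{0\}.\tag{8}$$

Below, $c$ and $C$ are positive constants independent of $h$, and $O(h^\infty)$ means smaller than every power of $h$.

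**Low-lying levels.** With $r=\sqrt{p^2+\lambda^2}$, the eigenvalues of $T(p)$ are $(r\mp1)^2$. The lower eigenvector is

$$\chi(p)=(r-p,\,-\lambda)^{\rm T}\big/\sqrt{2r(r-p)},\qquad \chi^{\rm T}\sigma_z\chi=-p/r .$$

The dressed spin $s=\pm$ belongs to the minimum at $p=-sp_0$, and we write $\chi_s=\chi(-sp_0)$.

Near a well $x_0$, put $y=(x-x_0)/\sqrt h$ and consider the trial states

$$h^{-1/4}\sum_se^{-isp_0x/h}\big[\chi_s-i\sqrt h\,\chi'(-sp_0)\partial_y\big]f_s(y),$$

with $f_s$ smooth and compactly supported. Their squared norm tends to $\sum_s\|f_s\|^2$, and the quadratic form of $H/h$ tends to

$$\sum_s\int\big[p_0^2|f_s'|^2+(\omega^2y^2/4+s\nu p_0)|f_s|^2\big]dy.\tag{9}$$

Conversely, let $\psi$ be normalized with $\langle H\rangle=O(h)$, so that $\langle T\rangle$ and $\langle V\rangle$ are $O(h)$. By Eq. (3), a smooth partition of unity costs $O(h^2)$. The part away from the wells has norm $O(\sqrt h)$. For the part near $x_0$, restrict $\chi(p)^{\rm T}\psi$ smoothly to a neighborhood of $-sp_0$. Removing the plane wave and rescaling defines $f_s(y)$. The discarded parts have norm $O(\sqrt h)$, because $T\ge c$ on them.

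The bound on $\langle T\rangle$ bounds $\|f_s'\|$. The bound on $\langle V\rangle$ bounds $\|yf_s\|$, since the commutators of $x$ with these functions of $p$ are $O(h)$. The $f_s$ therefore converge in $L^2$ along a subsequence, and Fatou's lemma gives Eq. (9) as a lower bound.

By the min-max principle, the eigenvalues of $H/h$ converge with multiplicity to

$$p_0[(n+\tfrac12)\omega+s\nu],\qquad n=0,1,\dots,\quad s=\pm,\tag{10}$$

counted once for each well. The argument applies equally to the single well introduced next.

**Complex momenta.** For $x<1$, let $W$ be the smooth square root of $V$ with the sign of $\xi=x+1$. Define real smooth functions $q>0$ and $\kappa$ by

$$q+i\kappa=\sqrt{(1+iW)^2-\lambda^2}.\tag{11}$$

The radicand never meets the closed negative axis. With $\rho=1+\kappa^2$, the real and imaginary parts give

$$W=q\kappa,\qquad q^2=1-\lambda^2/\rho.\tag{12}$$

We define

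$$\Phi(x)=\int_{-1}^x\kappa\,dx',\qquad S=\int_{-1}^1\kappa\,dx,\qquad\Theta=\int_{-1}^1q\,dx.\tag{13}$$

Let $V_L$ be smooth, equal to $V$ where $\Phi\le0.9S$, positive for $x\ne-1$, and constant near $\pm\infty$. Let $H_L$ be the corresponding Hamiltonian. When discussing $H_L$, we define $W,q,\kappa,\Phi$ on the whole line using $V_L$. The numbers $S$ and $\Theta$ always refer to $V$.

Introduce

$$Y=\kappa+\frac\lambda\rho(\kappa\sigma_x-\sigma_y),\qquad Q=D-iY.\tag{14}$$

Then $Q^\dagger Q=D^2+Y^2-i[\sigma_z,Y]-hY'$, where

$$Y^2=\kappa^2+\frac{\lambda^2}\rho+\frac{2\lambda\kappa}\rho(\kappa\sigma_x-\sigma_y),\qquad -i[\sigma_z,Y]=\frac{2\lambda}\rho(\sigma_x+\kappa\sigma_y).$$

Equation (12) gives $V_L=\kappa^2+\lambda^2/\rho-\lambda^2$. We thus obtain the exact factorization

$$H_L=Q^\dagger Q+h(Y'+\nu\sigma_z).\tag{15}$$

Write $Q=p-i\kappa-X$, with $X=-\sigma_z+i\lambda(\kappa\sigma_x-\sigma_y)/\rho$. The matrix $X$ is traceless and $X^2=q^2\ge p_0^2$, so its eigenvalues are real and distinct.

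Let $M$ solve $hM'=iXM$ with $M(-1)=1$. In a smooth eigenbasis of $X$, the term of order $1/h$ preserves norms. The remaining term is bounded and compactly supported. By Gronwall's inequality, $M$ and $M^{-1}$ are bounded uniformly in $x$ and $h$.

**Decay under the barrier.** Put $\tilde\Phi=\min(\Phi,0.8S)$. Suppose that $(H_L-E)u=f$, with $u$ in the domain of $H_L$ and $E=O(h)$. We claim that there is a constant $L$ such that, for $|\xi|\ge L\sqrt h$,

$$e^{\tilde\Phi/h}(|u|+|Du|)\le Ch^{-C}\big(\|u\|+\|f\|+\sup e^{\tilde\Phi/h}|f|\big).\tag{16}$$

We treat $\xi>0$; the other side follows by reversing $x$. Let $x_1=-1+L\sqrt h$, and let $x_2$ satisfy $\Phi(x_2)=0.8S$. Set $F=\Phi/h-K\ln(\xi/\sqrt h)$ on $[x_1,x_2]$, and keep $F$ constant beyond $x_2$. We have $\kappa\ge\kappa_*\equiv c\min(\xi,1)$. Hence, for any $K$, a large $L$ ensures $F'\ge0$.

The functions $z_1=e^FM^{-1}u$ and $z_2=e^FM^\dagger Qu$ are bounded. By Eq. (15) they obey

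$$z_1'=-(\kappa/h-F')z_1+O(|z_2|/h),\qquad z_2'=(\kappa/h+F')z_2+O(\mathcal A),$$

where $\mathcal A=\sup|z_1|+h^{-1}\sup e^F|f|$, with suprema over $x\ge x_1$. Integrating the second equation from $+\infty$ gives $|z_2|\le Ch\mathcal A/\kappa_*$.

The damping rate $\kappa/h-F'$ equals $K/\xi$ up to $x_2$ and exceeds $c/h$ beyond it. For small $h$, the source in the first equation is therefore at most $C'\mathcal A/K$ times this rate, with $C'$ independent of $K$. It follows that

$$\sup|z_1|\le|z_1(x_1)|+C'\mathcal A/K .$$

Choosing $K=2C'$ gives $\mathcal A\le2|z_1(x_1)|+2h^{-1}\sup e^F|f|$. Now $F(x_1)=O(1)$ and $ch^{K/2}e^{\tilde\Phi/h}\le e^F\le e^{\tilde\Phi/h}$. Also,

$$\|u\|_\infty\le Ch^{-1/2}(\|u\|+\|pu\|)\le Ch^{-1/2}(\|u\|+\|f\|).$$

This proves Eq. (16).

**Single-well modes.** Let $k_s=-sq+i\kappa$ and $\varphi_s=\int_{-1}^xk_s\,dx'$. We continue $\chi$ to $p=k_s$ by taking $r=1-isW$, so that $\chi^{\rm T}\chi=1$. The symmetric matrix $T(k_s)+V_L$ annihilates $\chi$, and its other eigenvalue is $4r\neq0$. Moreover,

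$$e^{-i\varphi_s/h}H_Le^{i\varphi_s/h}=T(k_s)+V_L+h\big[\nu\sigma_z-ik_s'-2i(k_s+\sigma_z)\partial_x\big]-h^2\partial_x^2 .$$

We seek a solution $u_s=h^{-1/4}(a\chi+hA_1+\cdots)e^{i\varphi_s/h}$ with energy $he^{(1)}+h^2e^{(2)}+\cdots$. Multiplying the order-$h$ equation by $a\chi^{\rm T}$ gives

$$(a^2v)'=2ia^2\big(e^{(1)}-\nu\chi^{\rm T}\sigma_z\chi\big),\qquad v=2\chi^{\rm T}(k_s+\sigma_z)\chi .\tag{17}$$

In terms of

$$\beta_s=p_0\,\frac{1-isW}{q-is\kappa},$$

one has $\chi^{\rm T}\sigma_z\chi=sp_0/\beta_s$ and $v=2ip_0W/\beta_s$. At the well $\beta_s=1$ and $W\simeq\omega\xi/2$. A smooth nonvanishing $a$ therefore requires $e^{(1)}=p_0(\omega/2+s\nu)$, and then

$$a^2v=ip_0\omega\,a(-1)^2\,\xi\,\exp\int_{-1}^x\Big[\frac{\omega\beta_s/2+s\nu(\beta_s-1)}{W}-\frac1{1+x'}\Big]dx'.\tag{18}$$

The integrand is smooth. By Laplace's method, the choice $a(-1)=(\omega/2\pi p_0)^{1/4}$ normalizes $u_s$ up to $O(h)$.

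The construction continues to all orders. The component of $A_n$ along the second eigenvector is fixed algebraically. Its component $ac_n\chi$ obeys

$$-ivc_n'=e^{(n+1)}+\text{a known smooth function}.$$

Since $v$ has only a simple zero, $c_n$ is smooth once $e^{(n+1)}$ makes the right side vanish at $x=-1$. We sum the series by Borel's lemma, cut it off where $\Phi\ge S$, and normalize. This gives

$$(H_L-\varepsilon)u_s=O(h^\infty)\,e^{-\tilde\Phi/h},$$

with $\varepsilon=he^{(1)}+O(h^2)$. We may take $\varepsilon$ real because $H_L$ is self-adjoint. Repeated integration by parts gives $\langle u_+,u_-\rangle=O(h^\infty)$, since $q\ge p_0$.

For $\nu\ne0$ we treat each spin separately. For $\nu=0$ we treat both together, taking $u_-=-\sigma_xu_+^*$ with the same $\varepsilon$. In either case, Eqs. (8) and (10) show that $H_L$ has exactly one level near $\varepsilon$ for each spin considered. The rest of its spectrum is at distance at least $ch$.

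Projecting the $u_s$ on these levels and orthonormalizing gives exact modes $\psi_s$. They satisfy $\|\psi_s-u_s\|=O(h^\infty)$ and $(H_L-\varepsilon)\psi_s=\sum_{s'}m_{s's}\psi_{s'}$, with a Hermitian matrix $m=O(h^\infty)$. We apply Eq. (16) to $\psi-u$ in a basis that diagonalizes $m$. For $|\xi|\ge L\sqrt h$ this yields

$$|\psi_s-u_s|+|D(\psi_s-u_s)|=O(h^\infty)\,e^{-\tilde\Phi/h}.\tag{19}$$

**Coupling of the wells.** Let $\theta$ be a smooth cutoff, equal to 1 where $\Phi\le0.7S$ and to 0 where $\Phi\ge0.8S$. Put $\phi_{Ls}=\theta\psi_s$ and $\phi_{Rs}(x)=\phi_{Ls}^*(-x)$. This conjugated reflection commutes with $H$ and $D$. We have

$$(H-\varepsilon)\phi_{Ls}=\sum_{s'}m_{s's}\phi_{Ls'}+[H,\theta]\psi_s,$$

and the last term has norm $O(e^{-0.7S/h})$ by Eq. (19).

By Eq. (10), $H$ has as many levels near $\varepsilon$ as there are functions $\phi_{js}$, again with a gap $ch$. The parts of $\phi_{js}$ outside this eigenspace have norm $O(h^{-1}e^{-0.7S/h})$. Removing them changes overlaps and matrix elements of $H-\varepsilon$ only by $O(h^{-2}e^{-1.4S/h})$.

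Within one well, the overlap matrix is $1+O(h^\infty)$ and the matrix of $H-\varepsilon$ is $O(h^\infty)$. Between the wells, $\Phi(x)+\Phi(-x)=S$ on the common support, so

$$\int|\phi_{Rs'}||\phi_{Ls}|\,dx=O(h^{-1/2}e^{-S/h}).$$

The residual $[H,\theta]\psi_s$ is supported in $0<x<1$ and in $x<-1$, and $\phi_{Rs'}$ vanishes in the latter region. Green's formula on $x>0$ therefore gives

$$\langle\phi_{Rs'},(H-\varepsilon)\phi_{Ls}\rangle=ih\big[\psi_{s'}^{\rm T}D\psi_s+(D\psi_{s'})^{\rm T}\psi_s\big]_{x=0}+O(h^\infty)e^{-S/h}.\tag{20}$$

By the preceding estimates, symmetric orthonormalization of the projected modes changes this element only by $O(h^\infty)e^{-S/h}$. It also preserves the reflection symmetry. We call the resulting modes $w_{js}$.

Now insert Eq. (19) into Eq. (20). For $s'\ne s$, the leading term contains $\chi(k_{s'})^{\rm T}(k_s+k_{s'}+2\sigma_z)\chi(k_s)$. This vanishes, because the matrix in the middle equals $[T(k_s)-T(k_{s'})]/(k_s-k_{s'})$ and both vectors have the eigenvalue $-V$. For $s'=s$, the leading term is $i\sqrt h\,a^2v\,e^{2i\varphi_s/h}$ at $x=0$, which Eq. (18) evaluates.

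We have thus shown that the four $w_{js}$ span an exactly invariant subspace. With $J_0=\sqrt h\,e^{-S/h}$, the matrix of $H$ on it equals, up to $O(hJ_0)$,

$$H_4=\sum_{j,s}\varepsilon_s\hat a^\dagger_{js}\hat a_{js}+\Big[\sum_sJ_s\hat a^\dagger_{Rs}\hat a_{Ls}+\Gamma\hat a^\dagger_{L-}\hat a_{L+}+\Gamma^*\hat a^\dagger_{R-}\hat a_{R+}+{\rm h.c.}\Big].\tag{21}$$

Here $\varepsilon_s=hp_0(\omega/2+s\nu)+O(h^2)$. The internal coupling $\Gamma$ is zero for $\nu\ne0$ and $O(h^\infty)$ for $\nu=0$. The tunneling amplitudes are

$$\boxed{\begin{aligned}J_s&=-\sqrt{\frac{hp_0\omega^3}{2\pi}}\;C_s\,e^{-(S+is\Theta)/h},\\ \ln C_s&=\int_{-1}^0\Big[\frac{\omega\beta_s/2+s\nu(\beta_s-1)}{\sqrt V}-\frac1{1+x}\Big]dx .\end{aligned}}\tag{22}$$

As a check, set $\lambda=0$ in this formula for the quartic well. Then $C_s=2$ and $S=\omega/3$, and $2|J_s|$ is the standard instanton splitting $2h\omega\sqrt{6S/\pi h}\,e^{-S/h}$.

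Equation (12) reads $V=\kappa^2[1-\lambda^2/(1+\kappa^2)]$. The right side increases with $\kappa^2$ and decreases with $\lambda$. Hence $S$ increases strictly with $\Omega$ for every barrier shape. With the bare action $S_0=\int_{-1}^1\sqrt V\,dx$, the same equation gives

$$S_0<S<\min\Big\{\frac{S_0}{p_0},\ \int_{-1}^1\sqrt{V+\lambda^2}\,dx\Big\}.\tag{23}$$

The Raman coupling thus suppresses tunneling exponentially. The effective-mass approximation gives the exponent $S_0/p_0$ and always overestimates this suppression.

## IV. DYNAMICS OF THE INTERACTING SYSTEM

The condensate wave function, normalized to one, obeys

$$i\partial_t\psi=H\psi+\mathcal N(\psi),\qquad\mathcal N(\psi)_\sigma=\sum_{\sigma'}g_{\sigma\sigma'}|\psi_{\sigma'}|^2\psi_\sigma,\tag{24}$$

where $\sigma=\uparrow,\downarrow$. We assume $0\le g_{\sigma\sigma'}=g_{\sigma'\sigma}\le C\sqrt h\,J_0$, which allows an interaction energy of any fixed multiple of $|J_s|$. In one dimension the nonlinearity is locally Lipschitz in the energy space. Since it is also repulsive, solutions are global and conserve norm and energy.

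We compare $\psi$ with $\psi_0=\sum a_{js}(t)w_{js}$, where $\psi_0(0)=\psi(0)$ and

$$i\dot a_{js}=(H_4a)_{js}+\sum_{s'}U_{ss'}|a_{js'}|^2a_{js},\tag{25}$$

$$U_{ss'}=\sqrt{\frac{\omega}{4\pi p_0h}}\sum_{\sigma\sigma'}g_{\sigma\sigma'}\big[\chi_{s\sigma}^2\chi_{s'\sigma'}^2+(1-\delta_{ss'})\chi_{s\sigma}\chi_{s'\sigma}\chi_{s\sigma'}\chi_{s'\sigma'}\big].\tag{26}$$

The Cauchy-Schwarz inequality in momentum space gives

$$\|\psi\|_\infty^2\le\frac{\langle\psi,(T+h)\psi\rangle}{2\pi h}\int\frac{dp}{(r-1)^2+h}\le Ch^{-1/2}.\tag{27}$$

The last step uses $\langle T\rangle=O(h)$, which holds at all times by energy conservation. The same bound holds for the $w_{js}$.

By Sec. III, the modes are Gaussians up to $O(\sqrt h)$ in norm:

$$w_{Ls}=(\omega/2\pi p_0h)^{1/4}\chi_s\,e^{-isp_0\xi/h-\omega\xi^2/4p_0h}+O(\sqrt h).$$

By Eq. (27), using these Gaussians in $\langle w_{js},\mathcal N(\psi_0)\rangle$ costs $O(\sqrt hJ_0)$. Gaussian integrals that involve both wells or an oscillating factor are exponentially small. The others give Eq. (26). If $\Pi$ projects on the four modes, we therefore have

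$$(i\partial_t-H)\psi_0=\Pi\mathcal N(\psi_0)+O(\sqrt hJ_0).$$

It remains to control the excitation of other modes. Write $a_{js}=e^{-i\varepsilon_st}b_{js}$, so that $\dot b_{js}=O(h^\infty)$. Then $\mathcal N(\psi_0)=\sum_Ee^{-iEt}\mathcal N_E(b)$, where $E$ takes the values $\varepsilon_\pm$ and $2\varepsilon_\pm-\varepsilon_\mp$. Each $\mathcal N_E$ is cubic in $b$ and $b^*$, with coefficients of norm $O(J_0)$.

By Eqs. (8) and (10), every such $E$ is at distance at least $ch$ from the spectrum of $H$ outside the four modes. The correction

$$\psi_1=-\sum_Ee^{-iEt}(H-E)^{-1}(1-\Pi)\mathcal N_E(b)$$

thus has norm $O(J_0/h)$. It satisfies $(i\partial_t-H)\psi_1=(1-\Pi)\mathcal N(\psi_0)+O(h^\infty)J_0$.

Finally, Eq. (27) gives $\|\mathcal N(\psi)-\mathcal N(\psi_0)\|\le CJ_0\|\psi-\psi_0\|$. Applying Duhamel's formula and Gronwall's inequality to $\psi-\psi_0-\psi_1$, we find

$$\|\psi(t)-\psi_0(t)\|\le C\sqrt h\,e^{CJ_0|t|}.\tag{28}$$

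Equation (25) is therefore asymptotically exact over any fixed number of tunneling periods.

## V. SPIN JOSEPHSON EFFECTS AT WEAK DETUNING

For $\nu\ne0$, Eq. (25) conserves the population of each dressed spin, without any assumption that $\Omega\ll E_r$. Take equal populations, and define

$$\mathcal Z_s=2(|a_{Rs}|^2-|a_{Ls}|^2),\qquad\vartheta_s=\arg(a_{Rs}/a_{Ls})-\arg(-J_s).$$

The dynamics is then that of a two-species junction:

$$\dot{\mathcal Z}_s=2|J_s|\sqrt{1-\mathcal Z_s^2}\,\sin\vartheta_s,\qquad\dot\vartheta_s=-\frac{2|J_s|\mathcal Z_s\cos\vartheta_s}{\sqrt{1-\mathcal Z_s^2}}-\frac12\sum_{s'}U_{ss'}\mathcal Z_{s'} .\tag{29}$$

The two critical currents differ. From Eq. (12), ${\rm Re}\,\beta_\pm=p_0q/(1-\lambda^2/\rho^2)$. Equation (22) then gives

$$\boxed{\ \frac{|J_+|}{|J_-|}=e^{-\nu G},\qquad G=\int_{-1}^1\Big[1-\frac{\sqrt{(1-\lambda^2)(1-\lambda^2/\rho)}}{1-\lambda^2/\rho^2}\Big]\frac{dx}{\sqrt V}.\ }\tag{30}$$

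Between the wells $\rho>1$, so both factors under the root are smaller than the denominator. Hence $G>0$ for every barrier and every $0<\Omega<4E_r$. The spin of lower energy always tunnels faster. The ratio can be made arbitrarily large by the choice of $\nu$, although $\delta/E_r=2h\nu$ tends to zero.

Consider an unpolarized condensate loaded into the left well, $a_{L\pm}(0)=1/\sqrt2$. At short times Eq. (25) gives $|a_{Rs}|^2\simeq|J_s|^2t^2/2$ for any $U_{ss'}$. The first atoms to cross therefore have the dressed-spin polarization $-\tanh(\nu G)$. Without interactions,

$$\mathcal Z_s(t)=-\cos(2|J_s|t),\tag{31}$$

so a net spin current proportional to $\dot{\mathcal Z}_+-\dot{\mathcal Z}_-$ flows.

For $\nu=(\ln2)/G$ one has $|J_-|=2|J_+|$. At $t=\pi/(2|J_+|)$, Eq. (31) gives $\mathcal Z_+=1$ and $\mathcal Z_-=-1$. The two dressed spins then occupy different wells. By Eq. (28), the continuum wave function reaches this state with an error $O(\sqrt h)$. Weak interactions add an error $O(\max|U_{ss'}|/J_0)$, by Duhamel's formula for Eq. (25).

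If this $\nu$ violates Eq. (8), any ratio $|J_-/J_+|=2n/(2n'+1)$ gives the same separation at $t=(2n'+1)\pi/(2|J_+|)$. These ratios are dense and the excluded detunings are discrete, so an admissible choice always exists.

## VI. DISCUSSION AND CONCLUSION

The results have different ranges of validity. The bound (6) is nonasymptotic and does not use mean-field theory. It concerns states whose removal energy lies below the barrier, and it leaves room for changes in the prefactor. Equations (22) and (30) are asymptotic in $k_Lb$, with relative error $O(h)$. Their error constants are not claimed to be uniform as $\Omega\to4E_r$ or near the excluded detunings. The nonlinear result assumes an interaction energy of the order of the tunneling energy. At zero detuning we have shown that the internal coupling $\Gamma$, taken to be $\Omega/2$ in Ref. [5], is smaller than every power of $h$. We have not computed its leading term.

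In summary, SO coupling cannot lower the tunneling exponent of a spin-independent barrier at a given chemical potential. In the Raman scheme it raises the exponent by an explicitly known amount throughout the double-minimum regime. Spin JEs persist in this whole regime, and a weak detuning turns the double well into a complete spin separator without periodic driving or spin-dependent forces.
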